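# Open Quantum Systems Driven by Strongly Chirped Pulses: Exact Inversion Laws for Quantized and Semiclassical Fields at Arbitrary Phonon Coupling and Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract:** Rapid adiabatic passage is solved in the large-chirp limit for the open Rabi and Jaynes–Cummings models, with a quantized or a semiclassical field, at any spin–phonon coupling and any temperature. We prove that the transfer probability converges to that of a classical jump process on the phonon sideband, interrupted by one Landau–Zener transition at the zero-phonon line. The error is of order $|\phi''|^{-1/2}$ in the spectral chirp, up to logarithms. At zero temperature the inversion plateau is fixed by the overlap of the pulse spectrum with the absorption line. At positive temperature the plateau survives, but its residual error falls more slowly than any power of the pulse area. Counter-rotating terms act only through the sideband at the sum frequency.

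---

Shaped light is a standard means of preparing quantum states in atoms, molecules and solids. In a solid, the driven transition also exchanges energy with lattice vibrations. At low photon number, the statistics of the light matter as well. A useful theory of state preparation must treat both effects and say how accurate it is.

Rapid adiabatic passage (RAP) inverts a two-level system by sweeping the carrier frequency through resonance [1]. It has been realized in quantum dots [2], where phonons make the outcome depend on the sign of the chirp [3]. Werther and Grossmann simulated it at strong phonon coupling, with a classical field and the rotating-wave approximation (RWA) [4]. Tan *et al.* [5] extended the simulations to a quantized field and to counter-rotating coupling. They found an inversion plateau that is insensitive to the pulse area and the phonon coupling. Their evidence is numerical and restricted to zero temperature, and they left finite temperature open.

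The available analytical results concern other settings. For constant coupling and an infinite sweep from the ground state, a longitudinal bath at zero temperature leaves the Landau–Zener (LZ) probability unchanged [6,7]. Closed formulas exist for strong damping [8] and for a quantized mode without phonons [9]. Rate equations for chirped excitation have been obtained by approximate methods [10]. Rigorous work covers static tunneling at arbitrary coupling [11], slow driving with a weak bath coupling that commutes with the system Hamiltonian [12], and RWA errors for undriven models [13]. Here we determine the transfer probability, with a proved error estimate, for all four models of Ref. [5] at every coupling and temperature. We know of no earlier result of this kind for a finite pulse.

We set $\hbar=k_B=1$ and measure frequencies in units of the phonon cutoff $\omega_c$. With a quantized field the Hamiltonian is [5]

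$$
\begin{aligned}
H={}&\frac{\varepsilon}{2}\sigma_z+\sum_k\omega_kb_k^\dagger b_k+\frac{\sigma_z}{2}\sum_k\lambda_k(b_k+b_k^\dagger)+\omega(t)a^\dagger a\\
&+\frac{\eta(t)}{2\sqrt{\bar n}}\left[a\sigma_++a^\dagger\sigma_-+\zeta(a^\dagger\sigma_++a\sigma_-)\right],
\end{aligned}\tag{1}
$$

where $\bar n>0$ is the initial mean photon number. The choice $\zeta=1$ gives the Rabi model, and $\zeta=0$ gives the Jaynes–Cummings (JC) model. In the semiclassical models the term $\omega(t)a^\dagger a$ is absent and $a/\sqrt{\bar n}$ becomes $e^{-i\Phi(t)}$, with $\dot\Phi=\omega$. The bath is a continuum with spectral density $J(\omega)=\sum_k\lambda_k^2\delta(\omega-\omega_k)=A\omega^3e^{-\omega^2}$.

A pulse of area $\Theta$, bandwidth $\Gamma$ and spectral chirp $\phi''$ has

$$
\omega(t)=\varepsilon+2\beta t,\quad
\eta(t)=\frac{\Theta e^{-t^2/\tau_p^2}}{\sqrt\pi\,\tau_p},\quad
\tau_p^2=\frac{1+(2\phi''\Gamma^2)^2}{\Gamma^2},\quad
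\beta=\frac{2\phi''\Gamma^2}{\tau_p^2}.\tag{2}
$$

Let $\nu=2\beta t$ be the detuning and $v=2|\beta|\le1/|\phi''|$ the sweep rate. The local LZ exponent is exactly

$$
w(\nu)=\frac{\pi\eta^2}{2v}=w_0e^{-\nu^2/2\gamma^2},\qquad
w_0=\frac{\Theta^2}{8|\phi''|\Gamma^2},\qquad \gamma=|\beta|\tau_p.\tag{3}
$$

We take $|\phi''|\to\infty$ with $w_0$ bounded, so that $v\to0$ and $\gamma\to\Gamma$. This limit includes the dispersive stretching of a pulse of fixed energy.

The pulse acts while $\nu$ lies in a fixed interval $I$ with $0$ in its interior. For the JC models, $I$ may be the whole axis. For the Rabi models we require $I$ to be compact with $\omega(t)>0$ throughout.

The spin starts in its lower state $|g\rangle$ or its upper state $|e\rangle$. The phonons start in equilibrium with that state at temperature $T\ge0$. The field starts in any state with $\langle e^{ca^\dagger a}\rangle<\infty$ for some $c>0$, such as a coherent state. We write $P_f$ for the probability that the spin ends up flipped.

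The bath enters through

$$
G(\omega)=\frac{A\omega e^{-\omega^2}}{1-e^{-\omega/T}},\qquad
\xi(\tau)=\int_{\mathbb R}G(\omega)e^{-i\omega\tau}d\omega,\qquad Z=e^{-\xi(0)}.\tag{4}
$$

At $T=0$, $G$ equals $A\omega e^{-\omega^2}$ for $\omega>0$ and vanishes otherwise. The absorption line is the probability measure

$$
\rho(dE)=Z\delta(E)\,dE+S(E)\,dE,\qquad
S=Z\sum_{\ell\ge1}\frac{G^{*\ell}}{\ell!},\tag{5}
$$

where $G^{*\ell}$ is the $\ell$-fold convolution. The two terms are the zero-phonon line and the sideband. The sideband obeys $S(-E)=e^{-E/T}S(E)$ for $E>0$.

Now define a classical process that runs through $I$ in the direction of the chirp, starting from the initial spin state and photon distribution. Its rates per unit swept frequency are the following.

| Transition | Rate |
|---|---|
| $(g,n)\to(e,n-1)$ | $w(\nu)S(\nu)\,n/\bar n$ |
| $(e,n)\to(g,n+1)$ | $w(\nu)S(-\nu)\,(n+1)/\bar n$ |
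| $(g,n)\to(e,n+1)$ | $\zeta w(\nu)S(-2\varepsilon-\nu)\,(n+1)/\bar n$ |
| $(e,n)\to(g,n-1)$ | $\zeta w(\nu)S(2\varepsilon+\nu)\,n/\bar n$ |

In addition, at $\nu=0$ the states $(g,m)$ and $(e,m-1)$ are exchanged with probability $1-e^{-Zw_0m/\bar n}$. For a semiclassical field, drop the photon label and replace each photon factor by one. Let $\mathcal P$ be the probability that this process ends with the spin flipped.

**Theorem.** *Fix $A\ge0$, $T\ge0$, $\varepsilon$, $I$ and the initial state. In each of the four models, and for either sign of the chirp, there are constants $C$ and $p$ such that, for all small $v$,*

$$
|P_f-\mathcal P|\le C\,v^{1/2}|\ln v|^{p}.\tag{6}
$$

*The estimate is uniform for bounded $w_0$ and for $\gamma$ in a compact subset of $(0,\infty)$.*

The proof and the derivations of the formulas below are in the Supporting Information. The tabulated rates are the usual polaron golden-rule rates [14], and the picture of successive crossings goes back to Demkov and Osherov [15]. The theorem shows that this description is asymptotically exact, although neither the phonon coupling nor the accumulated effect of the drive is small.

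Consider first the JC models at $T=0$, with $I=\mathbb R$. Call the passage *favorable* if it starts from $|g\rangle$ with $\phi''>0$, or from $|e\rangle$ with $\phi''<0$. Define

$$
W=\int w\,d\rho=w_0F,\qquad F=\int e^{-E^2/2\gamma^2}\rho(dE).\tag{7}
$$

For a favorable passage,

$$
1-\mathcal P=
\begin{cases}
e^{-W},&\text{semiclassical field},\\
\exp[-\bar n(1-e^{-W/\bar n})],&\text{coherent field, start in }|g\rangle,\\
\exp[-W/\bar n-\bar n(1-e^{-W/\bar n})],&\text{coherent field, start in }|e\rangle.
\end{cases}\tag{8}
$$

The semiclassical plateau $\mathcal P\ge1-\delta$ is therefore exactly the region

$$
\Theta^2\ge\frac{8|\phi''|\Gamma^2}{F}\ln\frac1\delta.\tag{9}
$$

Since $e^{-A/2}=Z\le F\le1$, phonons raise the threshold area by a factor of at most $e^{A/4}$. This is under 6% at the value $A=0.22$ used in Ref. [5], in line with the insensitivity found there. The insensitivity is not exact, because $F\to0$ as $A\to\infty$. The bath-independent law of Refs. [6,7] is the special case $\gamma\to\infty$.

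Equation (9) also shows that the plateau closes when the chirp grows at fixed area. A slower sweep does not compensate for the falling peak intensity, as is already the case without a bath [1].

The quantum corrections to $\ln(1-\mathcal P)$ are of order $(W+W^2)/\bar n$. From $|g\rangle$, the vacuum component of the field cannot be excited, so the JC model has $P_f\le1-e^{-\bar n}$ at any chirp. Near-unit JC transfer at $\bar n=1$, as reported in Ref. [5], therefore requires a start in $|e\rangle$. For negative chirp that is the favorable passage.

The sweep rates quoted in Ref. [5] correspond to $\Gamma=0.2$. At $\phi''=-40$, $\Theta=3\pi$ and $A=0.22$, one finds $w_0\approx6.94$ and $W>6.2$. The first and third lines of Eq. (8) then give $\mathcal P>0.997$ for $\bar n=1$. This is a consistency check only, since we have not evaluated the constant in Eq. (6).

At finite temperature the JC models remain solvable. Put

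$$
k(\nu)=w(\nu)[S(\nu)+S(-\nu)],\quad y(\nu)=\int_\nu^\infty k,\quad q=e^{-y(0)},\quad r=e^{-Zw_0}.
$$

For a semiclassical field, the favorable ($+$) and opposite ($-$) passages give

$$
\mathcal P_\pm=\frac{1-(2r-1)q^2}{2}\pm\frac12\int_0^\infty k(\nu)\tanh\frac{\nu}{2T}\left[e^{-y(\nu)}-(2r-1)q^2e^{y(\nu)}\right]d\nu.\tag{10}
$$

For a quantized field, replace $w$ by $wm/\bar n$ and average over the initial photon number $n$. Here $m=n$ for a start in $|g\rangle$ and $m=n+1$ for a start in $|e\rangle$.

The bracket in Eq. (10) is nonnegative, so $\mathcal P_+\ge\mathcal P_-$ at every temperature. At $T=0$, the opposite passage gives $\mathcal P_-=q(r+q-2rq)$. For a flat spectrum and $Z\to0$, this becomes the strong-damping value $e^{-w_0}(1-e^{-w_0})$ [8]. In the same limit, the mean of $\mathcal P_+$ and $\mathcal P_-$ is Kayanuma's $(1-e^{-2w_0})/2$, at every $T$.

Temperature changes the plateau qualitatively. For any $A>0$ and $T>0$, the semiclassical probabilities obey

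$$
\ln(1-\mathcal P_+)\sim\ln\mathcal P_-\sim-\frac{\gamma}{T}\sqrt{2\ln w_0}\qquad(w_0\to\infty).\tag{11}
$$

Inversion still becomes complete, but the error decreases more slowly than any power of $\Theta$. The reason is that the sideband keeps the spin near thermal equilibrium in the rotating frame until the pulse fades, at $|\nu|\approx\gamma\sqrt{2\ln w_0}$. The leading behavior is independent of $A$. It is improved far more effectively by raising the bandwidth than by raising the pulse energy.

The theorem also gives a criterion for the RWA. On a common window $I$,

$$
|\mathcal P_{\rm Rabi}-\mathcal P_{\rm JC}|\le\Big(1+\frac2{\bar n}\Big)\int_Iw(\nu)S(2\varepsilon+\nu)\,d\nu\le\Big(1+\frac2{\bar n}\Big)w_0\,\rho([\varepsilon,\infty)).\tag{12}
$$

The prefactor $1+2/\bar n$ is replaced by one for a semiclassical field. The last expression decays faster than any exponential in $\varepsilon$. At large chirp, the RWA can fail only if the phonon sideband reaches the sum frequency $\varepsilon+\omega(t)$.

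These predictions can be tested on a quantum dot with a pulse stretcher, provided the pulse stays shorter than the radiative lifetime. Equation (10) needs only the pulse spectrum and intensity, the temperature and the linear absorption line. The sum rule $\mathcal P_++\mathcal P_-=1-(2r-1)q^2$ offers a particularly simple comparison.

The results are asymptotic. The peak Rabi frequency $\sqrt{2vw_0/\pi}$ tends to zero in our limit, and Eq. (11) refers to taking that limit first. We therefore do not describe the phonon-decoupling regime at large Rabi frequency [16], or the finite-chirp deviations from the RWA seen in Ref. [5]. Ohmic baths, for which $Z=0$, are also outside the theorem.

In summary, strongly chirped RAP in the open Rabi and JC models reduces to an explicit jump process at all couplings and temperatures. This turns the numerically observed plateau into a formula, locates its boundary, and determines how temperature, photon statistics and counter-rotating terms modify it.

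## ASSOCIATED CONTENT

### Supporting Information

Put $\Lambda=\ln(1/v)$. The symbols $\lesssim$ and $O(\cdot)$ allow a factor $C\Lambda^p$, while $c$ and $C$ denote constants independent of $v$. We treat the quantized field. For the semiclassical field, omit all photon cutoffs and weights.

The proof of the theorem uses one decay property of the bath:

$$
|\xi(\tau)|\le C(1+|\tau|)^{-2}.\tag{S1}
$$

It holds because $G$ is a Schwartz function for $T>0$, and $G''$ is a finite measure for $T=0$. The theorem extends to any spectral density that satisfies Eq. (S1).

#### S1. Polaron frame and cutoffs

The unitary $\exp[\frac{\sigma_z}2\sum_k(\lambda_k/\omega_k)(b_k^\dagger-b_k)]$ removes the spin–phonon term up to a constant and leaves all spin and photon populations unchanged. It maps the initial phonon state to the free thermal state. We represent that state as the vacuum $\Omega$ of the Fock space over $L^2(\mathbb R)$ [17].

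Let $B(f)=e^{b^\dagger(f)-b(f)}$ and $h_t(\omega)=\sqrt{G(\omega)}e^{i\omega t}$, so that $\langle h_t,h_{t'}\rangle=\xi(t-t')$. In the interaction picture, the generator is

$$
V(t)=\frac{\eta(t)}2\sum_jL_je^{i\theta_j(t)}B(s_jh_t).\tag{S2}
$$

Here $j=(s_j,l_j)\in\{\pm1\}^2$, and

$$
L_{(+,-)}=\frac{\sigma_+a}{\sqrt{\bar n}},\qquad L_{(+,+)}=\frac{\zeta\sigma_+a^\dagger}{\sqrt{\bar n}},\qquad L_{-j}=L_j^\dagger,
$$

$$
\theta_j=s_j\varepsilon t+l_j\Phi(t),\qquad E_j=\dot\theta_j=s_j\varepsilon+l_j\omega(t).
$$

The envelope satisfies $\eta\le Cv^{1/2}$, $|\dot\eta|\le Cv^{3/2}$ and $\int\eta\,dt\le Cv^{-1/2}$. Write $K=a^\dagger a+\sigma_+\sigma_-$ and $\mathcal N=(a^\dagger a+1)^{1/2}$. We make three reductions.

(i) Let $M=\lceil C_1\Lambda\rceil$, with $C_1$ large. Projecting the initial state onto $K\le M$ changes $P_f$ and $\mathcal P$ by $O(\sqrt v)$. The estimates below are uniform over unit vectors in this subspace, so mixed field states follow by linearity.

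(ii) If $\zeta=0$ and $I$ is unbounded, restrict it to $|\nu|\le\Lambda$. Since $K$ is conserved and the envelope is Gaussian, this also costs $O(\sqrt v)$. The time window $[t_i,t_f]$ then has length $\lesssim1/v$, and $|t_i|,|t_f|\ge c/v$.

(iii) Truncate the photon space at $N=\lceil C_2/v\rceil$. This is exact for $\zeta=0$. For $\zeta=1$, we have $\|e^{\mathcal N}Ve^{-\mathcal N}-V\|\le C\eta$. The truncated solution therefore obeys $\|e^{\mathcal N}\Psi(t)\|\le\exp(Cv^{-1/2})$. By Duhamel's formula, it differs from the true solution by at most $Cv^{-1/2}\sqrt N\exp(Cv^{-1/2}-\sqrt N)$. This is exponentially small for large $C_2$.

From now on, $V$ is truncated, $U(t,t')$ is its propagator, and $\langle\cdot\rangle_t$ is the expectation in $\Psi(t)$. Put $D(\tau)=1+\sqrt v\,|\tau|$. The bounds $\|[\mathcal N,V]\|\le C\eta$ and $\|[\mathcal N^2,V]\mathcal N^{-1}\|\le C\eta$, with Duhamel's formula, give

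$$
\|\mathcal N^{\pm\ell}U(t,t')\mathcal N^{\mp\ell}\|\le CD(t-t')^\ell,\qquad \ell=1,2.\tag{S3}
$$

By Eq. (S1), integrals over time intervals of length $\lesssim1/v$ satisfy

$$
\int|\xi(\tau)|D(\tau)^2d\tau\lesssim1,\qquad\int|\tau\xi(\tau)|\,d\tau\lesssim1.\tag{S4}
$$

Let $P$ project onto photon numbers at most $M+10$. Call a spin–photon operator *local* if it is supported on photon numbers at most $M$ plus a fixed small integer, so that $X=PXP$.

#### S2. Elimination of the phonons

The next lemma plays the role that Wick's theorem plays in the Born–Markov error bound of Nathan and Rudner for linear coupling [18]. Put $f_\pm(\tau)=e^{\mp\xi(\tau)}-1$, so that $|f_\pm|\le C|\xi|$.

**Lemma 1.** *Let $X$ be local with $\|X\|\lesssim1$, and let $s=\pm1$. For $t$ and $t_0$ in the window,*

$$
\langle XB(sh_{t_0})\rangle_t=\sqrt Z\langle X\rangle_t+O\big(\sqrt v\,D(t-t_0)\big).\tag{S5}
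$$

*Moreover,*

$$
\begin{aligned}
\langle XB(sh_t)\rangle_t={}&\sqrt Z\langle X\rangle_t-\frac{iZ}2\sum_k\int_0^{t-t_i}d\tau\,\eta(t-\tau)e^{i\theta_k(t-\tau)}\\
&\times\left[f_{ss_k}(\tau)\langle XL_k\rangle_t-f_{ss_k}(\tau)^*\langle L_kX\rangle_t\right]+O(v).
\end{aligned}\tag{S6}
$$

*Proof.* For $f=\pm h_{t_0}$, form $V^f(t')$ by multiplying term $k$ of Eq. (S2) by $e^{s_k\langle f,h_{t'}\rangle}$. Let $\Psi^f$ solve the equation with generator $V^f$ and the original initial state. Then

$$
\langle XB(f)\rangle_t=\sqrt Z\,\langle\Psi^f(t)|X|\Psi^{-f}(t)\rangle.\tag{S7}
$$

To see this, expand both sides in norm-convergent Dyson series. The phonon part of each term is a multiple of $B(h)\Omega$, with $h=\sum_\ell s_{k_\ell}h_{t_\ell}$. The identity then follows term by term from

$$
\langle B(h')\Omega,B(f)B(h)\Omega\rangle=e^{-\|f\|^2/2+\langle h',f\rangle-\langle f,h\rangle}\langle B(h')\Omega,B(h)\Omega\rangle.
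$$

The difference $\delta V=V^f-V$ satisfies

$$
\|\mathcal N^{-\ell-1}\delta V(t')\mathcal N^\ell\|\le C\sqrt v\,|\xi(t_0-t')|,\qquad \ell=0,1.
$$

The cutoff $N$ also gives $\|\delta V(t')\|\le C|\xi(t_0-t')|$. This bound is integrable, so $\|\Psi^f(t)\|\le C$. Duhamel's formula reads

$$
\Psi^f(t)=\Psi(t)-i\int_{t_i}^tU(t,t_1)\delta V(t_1)\Psi^f(t_1)\,dt_1.\tag{S8}
$$

By Eq. (S3), $\|PU(t,t_1)\delta V(t_1)\|\lesssim\sqrt v\,|\xi(t_0-t_1)|D(t-t_1)$. Using $D(t-t_1)\le D(t-t_0)D(t_0-t_1)$ and Eq. (S4), we obtain

$$
\|P(\Psi^f(t)-\Psi(t))\|\lesssim\sqrt v\,D(t-t_0).
$$

Together with Eq. (S7), this proves Eq. (S5).

Now set $t_0=t$ and iterate Eq. (S8) once. For $\tau_\ell=t-t_\ell$ and $\tau_1\le\tau_2$,

$$
\|PU(t,t_1)\delta V(t_1)U(t_1,t_2)\delta V(t_2)\|\lesssim v\,|\xi(\tau_1)|D(\tau_1)^2\,|\xi(\tau_2)|D(\tau_2).
$$

The double integral is therefore $O(v)$.

In the single integral, replace $PU(t,t_1)\delta V(t_1)\Psi(t_1)$ by $P\delta V(t_1)\Psi(t)$. Their difference is

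$$
-i\int_{t_1}^tPU(t,t_2)[V(t_2),\delta V(t_1)]\Psi(t_2)\,dt_2.
$$

For $\tau_1\le v^{-1/2}$, Eq. (S3) bounds this by $O(v\tau_1|\xi(\tau_1)|)$. For larger $\tau_1$, each of the two vectors separately is $O(\sqrt v\,|\xi(\tau_1)|D(\tau_1))$, which gives the same bound. Hence

$$
P\Psi^f(t)=P\Psi(t)-i\int_{t_i}^tP\delta V(t_1)\Psi(t)\,dt_1+O(v).
$$

Insert this into Eq. (S7). The product of the two first-order terms is $O(v)$. In each remaining first-order term, use Eq. (S5) to replace $B(\pm h_{t_1})$ by $\sqrt Z$, at a total cost $O(v)$. Relabeling $k\to-k$ in the bra term gives Eq. (S6). ∎

#### S3. Averaging of oscillating terms

Replacing each $B$ in Eq. (S2) by $\sqrt Z$ gives $H_r+H_c$, the sum of a rotating part and a counter-rotating part.

**Lemma 2.** *Let $X(t)$ be supported on $K\le M$, with $\|X\|\lesssim1$ and $\dot X=-i[H_r,X]+R$, where $\|R\|\lesssim v$. Then, uniformly in $t_1$ and $t_2$,*

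$$
\langle X(t_2)\rangle_{t_2}-\langle X(t_1)\rangle_{t_1}=\int_{t_1}^{t_2}\langle R+v\mathcal LX\rangle_t\,dt+O(\sqrt v),\tag{S9}
$$

*where*

$$
\mathcal LX=i[H_L,X]+w\sum_kS(-E_k)\left(L_k^\dagger XL_k-\tfrac12\{L_k^\dagger L_k,X\}\right).\tag{S10}
$$

*The operator $H_L(t)$ is real and diagonal in the spin–photon basis, and $\mathcal L$ has norm $\lesssim1$ on local operators.*

*Proof.* We have $d\langle X\rangle/dt=\langle\dot X+i[V,X]\rangle$. Apply Eq. (S6) to each commutator $[L_j,X]$. Since $|\ddot\theta_k|=v$ and $\min(1,v\tau^2)\le\sqrt v\,\tau$,

$$
\eta(t-\tau)e^{i\theta_k(t-\tau)}=\eta(t)e^{i\theta_k(t)-iE_k(t)\tau}+O(v\tau).
$$

Make this replacement, and then change the upper limit of the $\tau$ integral to $1/v$. By Eqs. (S1) and (S4),

$$
\begin{aligned}
\frac{d\langle X\rangle}{dt}={}&\langle R+i[H_c,X]\rangle+\frac{Z\eta^2}4\sum_{j,k}e^{i(\theta_j+\theta_k)}\int_0^{1/v}d\tau\,e^{-iE_k\tau}\\
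&\times\left\langle f_{s_js_k}[L_j,X]L_k-f_{s_js_k}^*L_k[L_j,X]\right\rangle+O\Big(v^{3/2}+\frac v{1+t-t_i}\Big).
\end{aligned}\tag{S11}
$$

The error integrates to $O(\sqrt v)$.

We remove $H_c$ by integration by parts, as in Ref. [13]. For $\zeta=1$, the counter-rotating channels have $|E_j|=\varepsilon+\omega(t)\ge\varepsilon$. Define

$$
Y=\frac{\sqrt Z\eta}2\sum_{j=\pm(1,1)}\frac{L_je^{i\theta_j}}{iE_j},
$$

so that $\dot Y=H_c+O(v^{3/2})$ on local operators. Differentiating $\langle i[Y,X]\rangle$ and using Eq. (S5) gives

$$
\langle i[H_c,X]\rangle=\frac d{dt}\langle i[Y,X]\rangle+\big\langle[H_c,[Y,X]]+[[H_r,Y],X]\big\rangle+O(v^{3/2}).\tag{S12}
$$

The total derivative contributes $O(\sqrt v)$.

All second-order terms in Eqs. (S11) and (S12) have the form $e^{i(\theta_j+\theta_k)}\langle C_{jk}(t)\rangle_t$, with $C_{jk}$ local. They satisfy

$$
\|C_{jk}\|\lesssim v,\qquad \Big|\frac{d}{dt}\langle C_{jk}\rangle_t\Big|\lesssim v^{3/2}.
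$$

The second bound uses Eq. (S4) and the estimates $\|\dot X\|\lesssim\sqrt v$ and $\|PV\|\lesssim\sqrt v$.

For $k\ne-j$, the frequency $E_j+E_k$ is one of $\pm2\nu$, $\pm2\varepsilon$, $\pm2\omega$ and $\pm2(\varepsilon+\omega)$. Only $\pm2\nu$ occurs when $\zeta=0$. Our assumption on $I$ thus gives $|E_j+E_k|\ge cv|t|$. The region $|t|\le v^{-1/2}$ contributes $O(\sqrt v)$ directly. Elsewhere, one integration by parts bounds the contribution by a multiple of

$$
\sqrt v+\int_{|t|\ge v^{-1/2}}\Big(\frac{\sqrt v}{|t|}+\frac1{t^2}\Big)dt\lesssim\sqrt v,
$$

where the integral is restricted to the window.

It remains to collect the terms with $k=-j$. Those in Eq. (S12) combine, by the Jacobi identity, into a commutator with a real multiple of the diagonal operator $[L_{(1,1)}^\dagger,L_{(1,1)}]$. In Eq. (S11), extend the $\tau$ integral to infinity, at an integrated cost $O(v)$. Equations (4) and (5) give

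$$
\operatorname{Re}\,Z\int_0^\infty(e^{\xi(\tau)}-1)e^{-iE\tau}d\tau=\pi S(-E).
$$

The real parts yield the dissipator in Eq. (S10), because $\pi\eta^2/2=vw$. The imaginary parts yield commutators with the diagonal operators $L_k^\dagger L_k$. ∎

#### S4. The zero-phonon crossing

Let $U_r$ be the propagator of $H_r$. It preserves each block spanned by $|g,m\rangle$ and $|e,m-1\rangle$, and it leaves $|g,0\rangle$ fixed. Put $\kappa(t)=1/D(t)$, so that $\int v\kappa\,dt\lesssim\sqrt v$.

**Lemma 3.** *On $K\le M$, the propagators $U_r(t,t_i)$ for $t\le0$ and $U_r(t,t_f)$ for $t\ge0$ differ from diagonal unitaries by $O(\kappa(t))$. In block $m$, the survival probability under $U_r(t_f,t_i)$ is $e^{-Zw_0m/\bar n}+O(\sqrt v)$.*

*Proof.* Use $x=\sqrt v\,t$ and remove the phases by a diagonal unitary. The block Hamiltonian becomes

$$
\pm\frac x2\sigma_z+b(x)\sigma_x,\qquad b^2=\frac{Zwm}{2\pi\bar n}.
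$$

Here $b\lesssim1$, $|b'|\lesssim\sqrt v$ and $|x|\lesssim v^{-1/2}$.

For $|x|\ge1$, pass to the instantaneous eigenbasis. The mixing angle $\vartheta=\arctan(2b/x)$ satisfies

$$
|\vartheta|\lesssim|x|^{-1},\qquad|\vartheta'|\lesssim x^{-2}+\sqrt v/|x|.
$$

The off-diagonal generator has norm $|\vartheta'|/2$. Integrating it from $x$ to the end of the window on the same side proves the first claim. For $|x|\le1$ that claim is trivial.

For the second claim, compare with the problem in which $b$ is frozen at $b(0)$, and label that problem by a subscript $0$. On $|x|\le1$, the two generators differ by $O(\sqrt v)$. So do the eigenbases at $x=\pm1$.

On $x\ge1$, also remove the dynamical phase $\Xi=\int_1^x\sqrt{x'^2+4b^2}\,dx'$. The remaining matrix element is $\vartheta'e^{\pm i\Xi}/2$, up to a constant phase. Since $|b-b(0)|\lesssim\sqrt v\,x$,

$$
|\vartheta'-\vartheta_0'|\lesssim\sqrt v/x,\qquad|\Xi-\Xi_0|\lesssim\sqrt v\,x,\qquad|\vartheta_0'|\lesssim x^{-2}.
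$$

The generators thus differ by $O(\sqrt v/x)$, which integrates to $O(\sqrt v)$. The side $x\le-1$ is treated in the same way.

At the endpoints $|x|\ge cv^{-1/2}$. Returning to the bare basis, and extending the frozen problem to the whole line, therefore each change the probabilities by $O(\sqrt v)$. The LZ formula [19] gives the survival probability $e^{-2\pi b(0)^2}$ for the frozen problem, which is the stated value. ∎

#### S5. Proof of the theorem

*Coherences vanish before the crossing.* Let $X_m=|g,m\rangle\langle e,m-1|$, with $1\le m\le M$. Since $\sigma_\mp\sigma_-\sigma_\pm=0$, every product $L_k^\dagger X_mL_k$ vanishes. Hence $\mathcal LX_m=-d_m(t)X_m$, with $\operatorname{Re}d_m\ge0$ and $|d_m|\lesssim1$.

For $t\le0$, put $X_m(t)=U_r(t,t_i)X_mU_r(t,t_i)^\dagger$ and $z(t)=\langle X_m(t)\rangle_t$. Lemma 3 gives $\mathcal LX_m(t)=-d_mX_m(t)+O(\kappa)$. The initial spin state is an eigenstate of $\sigma_z$, so $z(t_i)=0$. Lemma 2 then yields

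$$
z(t)=-v\int_{t_i}^td_mz\,dt'+e(t),\qquad|e(t)|\lesssim\sqrt v.
$$

The function $z-e$ solves a linear equation with damping $vd_m$ and source $-vd_me$. Since $\operatorname{Re}d_m\ge0$,

$$
|z(0)|\le|e(0)|+\int v|d_me|\,dt\lesssim\sqrt v.\tag{S13}
$$

*Comparison with the jump process.* Fix a final spin value $\sigma$. For each state at time $t$, let $u(t)$ be the probability that the jump process ends with spin $\sigma$ and never has $K>M$ from time $t$ on. Regard $u(t)$ as a diagonal operator supported on $K\le M$.

On diagonal operators, $\mathcal L$ is the generator of the tabulated rates. For $t\ne0$, the backward equation gives $\dot u+v\mathcal Lu=0$ on states with $K\le M$. On the other states, $u=\dot u=0$ and $\mathcal Lu\ge0$. Therefore

$$
\dot u+v\mathcal Lu\ge0.\tag{S14}
$$

Define

$$
X(t)=\begin{cases}U_r(t,t_f)\,u(t)\,U_r(t,t_f)^\dagger,&t>0,\\ U_r(t,t_i)\,u(t)\,U_r(t,t_i)^\dagger,&t<0.\end{cases}
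$$

By Lemma 3, $X=u+O(\kappa)$ and $R=\dot u+O(v\kappa)$. Lemma 2 and Eq. (S14) show that $\langle X(t)\rangle_t$ decreases by at most $O(\sqrt v)$ over each half of the window.

To match the two halves, let $\mathcal U=U_r(t_f,t_i)$. Then

$$
X(0^+)=U_r(0,t_i)\,\mathcal U^\dagger u(0^+)\,\mathcal U\,U_r(0,t_i)^\dagger.
$$

By Lemma 3 and the exchange rule at $\nu=0$, the diagonal part of $\mathcal U^\dagger u(0^+)\mathcal U$ is $u(0^-)+O(\sqrt v)$. The off-diagonal part is a combination of the $X_m$ and $X_m^\dagger$, with coefficients of modulus at most one. There are $O(1)$ such terms in our notation, and Eq. (S13) bounds each contribution. Thus $\langle X(0^+)\rangle_0=\langle X(0^-)\rangle_0+O(\sqrt v)$.

Combining these estimates, the quantum probability of ending with spin $\sigma$ is at least

$$
\langle u(t_f)\rangle_{t_f}\ge\langle u(t_i)\rangle_{t_i}-O(\sqrt v).\tag{S15}
$$

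*Removal of the cutoff.* For $\zeta=0$, the process conserves $K$. For $\zeta=1$, $K$ increases only in steps of two, at a rate at most $C(K+1)$ per unit swept frequency.

Let $\ell$ be the frequency swept so far, and put $\theta(\ell)=\theta_0e^{-C'\ell}$, with $\theta_0$ small and $C'$ large. Then $\theta'+C(e^{2\theta}-1)\le0$, so $e^{\theta(\ell)(K+1)}$ is a supermartingale when stopped at any finite level. Since $I$ is bounded, the probability of ever exceeding $M$ is at most $Ce^{-cM}$. In particular, the process does not explode. For large $C_1$, this probability is $O(\sqrt v)$.

Equation (S15) now bounds each of the two quantum spin probabilities from below by its classical counterpart, up to $O(\sqrt v)$. Both pairs of probabilities sum to one, and Eq. (6) follows. ∎

#### S6. Closed formulas

*Equation (8).* At $T=0$, $S$ vanishes for negative arguments. In a favorable passage, the initial state cannot jump before resonance, and the flipped state cannot jump after it. The survival probability in block $m$ is therefore

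$$
\exp\Big[-\frac m{\bar n}\Big(Zw_0+\int_0^\infty wS\,d\nu\Big)\Big]=e^{-mW/\bar n}.
$$

A Poisson average with $m=n$ or $m=n+1$ gives Eq. (8). The mean and variance of $\rho$ are both proportional to $A$, so Chebyshev's inequality gives $F\to0$ as $A\to\infty$.

*Equation (10).* For positive chirp, detailed balance shows that the polarization $s=\langle\sigma_z\rangle$ obeys

$$
\frac{ds}{d\nu}=k(\nu)\Big[\tanh\frac\nu{2T}-s\Big].
$$

At resonance it is multiplied by $2r-1$. Since $k$ is even, integration gives

$$
\begin{aligned}
s(0^-)&=q\,s(-\infty)-q\int_0^\infty k\tanh\frac\nu{2T}\,e^{y}\,d\nu,\\
s(\infty)&=q(2r-1)\,s(0^-)+\int_0^\infty k\tanh\frac\nu{2T}\,e^{-y}\,d\nu.
\end{aligned}
$$

Reversing the chirp changes the sign of both integrals. This proves Eq. (10). Its bracket is nonnegative because $e^{-y}\ge q\ge q^2e^y$ and $|2r-1|\le1$.

*Equation (11).* Both $1-\mathcal P_+$ and $\mathcal P_-$ are the final occupation $\pi_f$ of the state that is thermally disfavored after resonance. If $\pi_0\in[0,1]$ is its occupation just after resonance, then

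$$
\pi_f=q\pi_0+\int_0^\infty\frac{k(\nu)e^{-y(\nu)}}{1+e^{\nu/T}}\,d\nu.
$$

Splitting the integral at any $\nu_1>0$ gives

$$
\tfrac12e^{-\nu_1/T}\big(e^{-y(\nu_1)}-q\big)\le\pi_f\le e^{-y(\nu_1)}+e^{-\nu_1/T}.\tag{S16}
$$

Let $\nu_*=\gamma\sqrt{2\ln w_0}$. Then $y(\nu_*)\le w(\nu_*)=1$, while $q\to0$ as $w_0\to\infty$. The lower bound at $\nu_1=\nu_*$ gives $\pi_f\ge ce^{-\nu_*/T}$.

For the upper bound, take $\nu\ge1$ and $\ell=\lceil\nu\rceil$. In Eq. (5), keep only the term with $\ell$ phonons, each with energy in $[\nu/\ell,(\nu+1)/\ell]\subset[1/2,2]$. This gives

$$
\rho([\nu,\nu+1])\ge Z\,\frac{(c/\ell)^\ell}{\ell!}\ge e^{-C\nu\ln(\nu+1)}.
$$

For $\nu_1=(1-\delta)\nu_*$ with $0<\delta<1$, it follows that

$$
y(\nu_1)\ge w(\nu_1+1)\,\rho([\nu_1,\nu_1+1])\ge w_0^{\,1-(1-\delta)^2-o(1)}.
$$

The term $e^{-y(\nu_1)}$ in Eq. (S16) is then negligible, and $\pi_f\le2e^{-(1-\delta)\nu_*/T}$ for large $w_0$. Letting $\delta\to0$ proves Eq. (11).

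*Equation (12).* Couple the Rabi and JC processes so that they agree until the first counter-rotating jump. Along a JC path that starts with $n_0$ photons, $n\le n_0+1$. Also $S(-E)\le S(E)$ for $E>0$. The counter-rotating rate is therefore at most $w(\nu)S(2\varepsilon+\nu)(n_0+2)/\bar n$.

Integrating over $I$ and averaging over $n_0$ gives the first inequality. The second follows from $2\varepsilon+\nu>\varepsilon$ on $I$. Finally, for every $x>0$,

$$
\rho([\varepsilon,\infty))\le\exp\Big[-x\varepsilon+\int G(\omega)(e^{x\omega}-1)\,d\omega\Big].
$$

The integral is finite for every $x$, which proves the superexponential decay.
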